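# A Direct Detection Floor and a Two-Mass Test for Anomaly Mediated Supersymmetry Breaking Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Minimal, Hypercharged and Gaugino Anomaly Mediated Supersymmetry Breaking (AMSB) models. Tree-level scans once indicated that their neutralino–nucleon cross section is bounded from below. Electroweak loops are now known to be able to cancel the spin-independent amplitude. We prove that a floor nevertheless exists in the spin-dependent channel, at one loop and for arbitrary mixing and CP phases. The isoscalar $W$ box is a sum of positive terms controlled by two sum rules, and no tree-level diagram can cancel it on both nucleons.

For a 1 TeV wino-like neutralino and central hadronic inputs, the neutron cross section is at least $3.7\times10^{-45}\ {\rm cm}^2$. This is within 20% of the best possible bound, although it lies well below planned sensitivities. We also show that one slepton mass ratio separates the three models throughout their parameter spaces.

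# 1 Introduction

Anomaly mediation usually makes the lightest supersymmetric particle (LSP) a wino-like neutralino $\tilde Z_1$. Rajagopalan [1] compared three such models, mAMSB, HCAMSB and inoAMSB. Two of his conclusions concern us here. First, the models can be told apart by counting dilepton mass edges, which was shown at benchmark points. Second, the spin-independent (SI) cross section at fixed $\tilde Z_1$ mass is bounded from below. This was found in tree-level scans with $\mu>0$ and $\tan\beta=10,\,40$.

The SI bound has not survived. Electroweak loops give a pure wino $\sigma^{SI}\simeq2.3\times10^{-47}\ {\rm cm}^2$ [5], with an amplitude that is often opposite in sign to Higgs exchange [4]. Ellis, Nagata, Olive and Zheng exhibited an essentially complete cancellation within mAMSB [6], and further loop-level zeros appear in [7]. At tree level the SI and spin-dependent (SD) amplitudes can even vanish together [9].

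The closest work on the SD channel is by Hisano and collaborators. They computed the box diagrams for pure multiplets [2,3] and to first order in the chargino splitting [2]. They remarked that loops set a "lower limit" for nearly pure states [2], and later added $Z$ exchange numerically [4]. Bisal et al. combined the pure-state boxes with the renormalized $Z$ vertex at benchmark points [8]. To our knowledge, no lower bound has been established that allows for both mixing and interference. Such a bound is our main result.

The rest of this Introduction fixes notation and approximations. Section 2 treats the collider test, Section 3 derives the floor, and Section 4 concludes.

## 1.1 The Models

Pure anomaly mediation gives $M_a=b_ag_a^2m_{3/2}/16\pi^2$, with $b_a=(33/5,1,-3)$. The three models differ at a high scale $M_X\le M_{GUT}$:

- **mAMSB** adds a common $m_0^2$ to the AMSB scalar masses.
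- **HCAMSB** keeps the AMSB scalar masses and shifts $M_1$ [13].
- **inoAMSB** keeps the AMSB gaugino masses and sets the scalar masses to zero.

In all three, the first two squark generations are degenerate and $|M_1|>2M_2$ in the allowed regions [1].

## 1.2 Neutralinos and Charginos

Let $\mathcal M$ be the symmetric mass matrix of the eight neutral and charged electroweakino Weyl fields. We take $\mu>0$ and put all phases, including the sign of $\mu$, into $M_1$ and $M_2$.

The LSP has mass $m$ and components $n=(N_1,N_2,N_d,N_u)$ along $(\tilde B,\tilde W^3,\tilde H^0_d,\tilde H^0_u)$, with $\mathcal Mn=mn^*$. Define

$$
\eta=|N_d|^2+|N_u|^2,\qquad w=m_WN_2-s_Wm_ZN_1,\qquad H=c_\beta N_d-s_\beta N_u .
$$

The bino and higgsino rows of the eigenvalue equation are

$$
M_1N_1-s_Wm_ZH=mN_1^*,\qquad c_\beta w-\mu N_u=mN_d^*,\qquad -s_\beta w-\mu N_d=mN_u^* .
\tag{1}
$$

For $|M_1|\ge2m$, the first equation bounds the bino fraction:

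$$
|N_1|^2\le\eta\,s_W^2m_Z^2/m^2 .
\tag{2}
$$

The other two give

$$
N_d=-\frac{\mu s_\beta w+mc_\beta w^*}{\mu^2-m^2},\qquad N_u=\frac{\mu c_\beta w+ms_\beta w^*}{\mu^2-m^2}.
$$

Hence, exactly,

$$
|N_d|^2-|N_u|^2=\frac{-|w|^2\cos2\beta}{\mu^2-m^2},\qquad
wH=-\frac{m|w|^2+\mu w^2\sin2\beta}{\mu^2-m^2}.
\tag{3}
$$

The unit vector $(0,0,s_\beta,c_\beta)$ is mapped by $\mathcal M$ to a vector of norm $\mu$. Since $m$ is the smallest singular value, $m\le\mu$. The first quantity in (3) is therefore non-negative for $\tan\beta\ge1$.

## 1.3 Approximations

Soft masses are run at one loop. Scattering is treated at zero momentum transfer, with massless light quarks and isospin-symmetric nucleon matrix elements. We keep tree-level exchange and the one-loop weak boxes. Relative corrections of order $\alpha_s/\pi$, $\alpha_2$ and $m_N/m_W$ are dropped, including the radiative chargino splitting.

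We assume that no chargino or squark is lighter than $\tilde Z_1$. All numbers follow directly from the formulas given, and no simulation is used.

# 2 Distinguishing the Models

## 2.1 Slepton Running

Edge counting works only where the relevant decays are open. In mAMSB, for example, the edges disappear at large $m_0$ [1]. We use instead the ratio of selectron soft masses, $r=m_{\tilde e_R}/m_{\tilde e_L}$.

The ingredients are standard. The near-degeneracy in mAMSB was found in [12], the ratio was studied for a related model in [15], and larger systems of sum rules are given in [14]. What we add is a set of disjoint ranges for these three models.

The trace ${\rm Tr}(Ym^2)$ vanishes at $M_X$ in each model and stays zero. We may therefore write

$$
m_{\tilde e_L}^2=m_0^2+h_1+h_2,\qquad m_{\tilde e_R}^2=m_0^2+4h_1,
$$

with $m_0=0$ outside mAMSB, and

$$
16\pi^2\frac{dh_1}{d\ln Q}=-\frac65g_1^2M_1^2,\qquad 16\pi^2\frac{dh_2}{d\ln Q}=-6g_2^2M_2^2 .
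$$

Since $16\pi^2\,dM_a^2/d\ln Q=4b_ag_a^2M_a^2$, both $h_1+M_1^2/22$ and $h_2+\frac32M_2^2$ are scale independent. Both vanish in pure AMSB.

Let $\rho=g_2^2/g_1^2$. Between 200 GeV and $M_{GUT}$ it satisfies $1\le\rho\le1.96$.

- **mAMSB.** Both invariants vanish and $M_1=6.6M_2/\rho$. Thus $m_{\tilde e_R}^2-m_{\tilde e_L}^2=\frac32M_2^2(1-3.96/\rho^2)<0$.
- **HCAMSB.** The second invariant still vanishes. Thus $m_{\tilde e_R}^2=4m_{\tilde e_L}^2+6M_2^2$, whatever the shift in $M_1$.
- **inoAMSB.** Both $h_i$ start from zero and grow toward the infrared, with $dh_2/dh_1=5\rho^3/6.6^2\in[0.114,\,0.865]$. The ratio $h_2/h_1$ lies in the same interval, and $r^2=4/(1+h_2/h_1)$.

## 2.2 Summary

**Result 1.** *At one loop, for all values of $m_{3/2}$, $m_0$, the bino shift, $\tan\beta$ and $M_X$ that give positive slepton squared masses,*

$$
r<1\ \ (\text{mAMSB}),\qquad 1.46<r<1.90\ \ (\text{inoAMSB}),\qquad r>2\ \ (\text{HCAMSB}).
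$$

The two-loop spectra tabulated in [1] agree. They give $r=0.90$ for mAMSB, $1.75$ and $1.77$ for inoAMSB, and $2.24$ and $2.01$ for HCAMSB. Higher orders will shift the endpoints slightly, which matters mainly for the narrow gap between 1.90 and 2.

# 3 Dark Matter in AMSB Models

## 3.1 Spin-Dependent Scattering

Writing $\chi$ for the Majorana field of $\tilde Z_1$, the SD interaction and cross section are [3]

$$
\mathcal L=\sum_qd_q\,\bar\chi\gamma^\mu\gamma_5\chi\;\bar q\gamma_\mu\gamma_5q,\qquad
a_N=\sum_qd_q\Delta q_N,\qquad
\sigma_N=\frac{12}{\pi}m_r^2a_N^2,
$$

where $m_r$ is the reduced mass. In our models $d_s=d_d$, so we set $d_u=\bar d-z$ and $d_d=d_s=\bar d+z$.

In terms of the proton spin fractions, let $\Delta\Sigma=\Delta u+\Delta d+\Delta s>0$ and $g_A=\Delta u-\Delta d$. Then

$$
a_p=\Delta\Sigma\,\bar d-(g_A-\Delta s)z,\qquad a_n=\Delta\Sigma\,\bar d+(g_A+\Delta s)z .
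\tag{4}
$$

Since $g_A>|\Delta s|$, the two terms in $z$ have opposite signs. For every $z$, therefore,

$$
\max(a_p,a_n)\ge\Delta\Sigma\,\bar d .
\tag{5}
$$

It remains to bound $\bar d$ from below. The possible contributions are as follows.

i. $Z$ exchange is proportional to the quark's $T_3$ and enters only $z$. The same holds for every loop correction to the $\tilde Z_1\tilde Z_1Z$ vertex.

ii. Photon exchange does not couple to the quark axial current. Higgs and Goldstone contributions vanish with the quark masses.

iii. Squark exchange adds to each $d_q$ a sum of squared couplings divided by $m_{\tilde q}^2-m^2$ [10]. It is non-negative. Loops with an internal light-flavor squark are higher-order corrections to it.

iv. The $WW$ and $ZZ$ boxes remain, and we compute them next.

Radiative corrections at the quark end of $Z$ exchange can add a term $\kappa z$ to $\bar d$, with $|\kappa|\ll1$. This is harmless even for large $z$. Equation (4) also gives $\max|a_N|\ge g_A|z|$, so the bound weakens at most by the factor $1+|\kappa|\Delta\Sigma/g_A$.

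## 3.2 The W Box for Arbitrary Mixing

Write the eight electroweakinos as Majorana mass eigenstates $\chi_J$, with $\chi_1=\chi$ and masses $m_J\ge m$. In this basis let the $SU(2)$ generators have elements $T^a_{J1}=A+iV$, with $A$ and $V$ real. We suppress their indices. The $W^a$ vertex is then $ig\gamma^\mu(iV-A\gamma_5)$.

Averaging over $u$ and $d$ quarks replaces $\tau^a\tau^b$ by $\delta^{ab}$. For an LSP of momentum $p$ and a quark of negligible momentum, the box and crossed box sum to

$$
i\mathcal A=\frac{g^4}{4}\sum_{a=1,2}\sum_J\int\!\frac{d^4k}{(2\pi)^4}\,
\frac{L_{\nu\mu}\;\bar q\,(\gamma^\mu\not k\gamma^\nu-\gamma^\nu\not k\gamma^\mu)P_L\,q}
{k^2\,(k^2-m_W^2)^2\,[(p+k)^2-m_J^2]},
$$

$$
L_{\nu\mu}=\bar u\,\gamma_\nu(-iV-A\gamma_5)(\not p+\not k+m_J)\gamma_\mu(iV-A\gamma_5)\,u .
$$

The quark factor equals $2k_\rho\,\bar q\gamma^{\mu\rho\nu}P_Lq$, where $\gamma^{\mu\rho\nu}$ is the antisymmetrized product. It is transverse to $k$, so the amplitude is gauge independent.

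Only the antisymmetric part of $L_{\nu\mu}$ contributes. Using $\bar u\gamma_{\nu\mu}u=-p^\lambda\bar u\gamma_{\nu\lambda\mu}u/m$, this part is $K^\lambda\bar u\gamma_{\nu\lambda\mu}u$, with

$$
K=(V^2+A^2)(p+k)-(V^2-A^2)\frac{m_J}{m}\,p .
$$

There is also a term proportional to $VA$. After integration it is proportional to $p^\rho\bar u\sigma_{\rho\sigma}u=0$.

Set $s^\sigma=\bar u\gamma^\sigma\gamma_5u$, so that $p\cdot s=0$. Contracting the two antisymmetric products, the axial part of the numerator is

$$
-2\left[(K\cdot k)\,s^\sigma-(k\cdot s)\,K^\sigma\right]\bar q\gamma_\sigma\gamma_5q .
\tag{6}
$$

Combining denominators with Feynman parameters gives $\int_0^1dx\int_0^1dy\;6y(1-x)^2/(\ell^2-\mathcal D)^4$, where $k=\ell-xp$ and

$$
\mathcal D=x^2m^2+x\delta_J+\omega,\qquad \delta_J=m_J^2-m^2,\qquad \omega=(1-x)\,y\,m_W^2 .
$$

After symmetric integration, the bracket in (6) becomes $s^\sigma$ times

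$$
(V^2+A^2)\left(\tfrac34\ell^2+x^2m^2\right)+xm\left[V^2(m_J-m)-A^2(m_J+m)\right].
$$

The two integrals needed are

$$
\int\frac{d^4\ell}{i\pi^2}\frac{\{1,\ \ell^2\}}{(\ell^2-\mathcal D)^4}=\left\{\frac1{6\mathcal D^2},\ -\frac1{3\mathcal D}\right\}.
$$

We match to $\mathcal A=2\bar d_W\,s^\sigma\bar q\gamma_\sigma\gamma_5q$ and substitute $x^2m^2=\mathcal D-x\delta_J-\omega$. The result is

$$
\boxed{\ \bar d_W=\frac{\alpha_2^2}{4}\sum_{a,J}\int_0^1\!dx\!\int_0^1\!dy\;y(1-x)^2
\left\{|T^a_{J1}|^2\!\left(\frac1{2\mathcal D}+\frac{\omega}{\mathcal D^2}\right)
+\frac{x\,m_J\left[V^2(m_J-m)+A^2(m_J+m)\right]}{\mathcal D^2}\right\}}
\tag{7}
$$

Every term is non-negative because $\tilde Z_1$ is the lightest state. The $ZZ$ box has the same form with $T^3$ and $m_Z$, multiplied by the quark's $4(g_L^2+g_R^2)/c_W^4$. It too is non-negative for each flavor. Thus $\bar d\ge\bar d_W$.

For a pure wino, $\sum V^2=2$, $A=0$ and $m_J=m$. Equation (7) then reduces to $\alpha_2^2F(\xi)/m_W^2$ with $\xi=m_W^2/m^2$. This case is known in closed form [2]:

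$$
F(\xi)=\frac{\sqrt\xi\,(8-\xi-\xi^2)}{24b}\arctan\frac{2b}{\sqrt\xi}-\frac{\xi}{24}\left[2-(3+\xi)\ln\xi\right],\qquad b=\sqrt{1-\xi/4}.
$$

As checks, direct integration of (7) gives $F\to\pi\sqrt\xi/6$ for small $\xi$ and $F\to3/8$ for large $\xi$. It also gives the slope $-\frac12+\frac\pi8\sqrt\xi+\dots$ of $F$ with respect to $(m_J-m)/m$. All three agree with the expressions in [2].

## 3.3 Sum Rules

Positivity alone does not give a floor, since the weights $|T^a_{J1}|^2$ might sit on very heavy states. Gauge invariance prevents this.

The total weight is the expectation value of $(T^1)^2+(T^2)^2$:

$$
C\equiv\sum_{a,J}|T^a_{J1}|^2=2|N_2|^2+\frac\eta2 .
\tag{8}
$$

For the first moment, write $\mathcal M=\mathcal M_0+Y$. Here $\mathcal M_0$ is $SU(2)$ invariant and $Y$ is the gaugino–higgsino block, which is linear in the Higgs vacuum values. Define

$$
Y_a=(T^a)^T\mathcal M+\mathcal MT^a .
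$$

By gauge invariance, this operation annihilates $\mathcal M_0$ and acts on $Y$ as a doublet generator acts on the vacuum values. Two consequences follow.

i. Applying the operation twice gives $Y/4$, because $(\tau^a/2)^2=1/4$.

ii. Since $i\tau^a\in SU(2)$, the matrix $2Y_a$ is a gauge rotation of $Y$ up to a phase. The nonzero singular values of $Y$ are $m_Z$, $\sqrt2m_Ws_\beta$ and $\sqrt2m_Wc_\beta$. Hence $\|Y_a\|^2\le m_W^2/2$.

In the mass basis, $m_JT^a_{J1}=(Y_a)_{J1}-m\,T^{a*}_{J1}$. Taking the squared modulus, summing over $J$ and using (i) gives

$$
\sum_J|T^a_{J1}|^2\delta_J=\|Y_an\|^2-\frac m4\,{\rm Re}\,(n^TYn).
$$

Now $n^TYn=2wH$, with $|w|\le m_Z\sqrt{1-\eta}$ and $|H|\le\sqrt\eta$. Summing over $a=1,2$ and using (ii), we obtain

$$
S\equiv\sum_{a,J}|T^a_{J1}|^2\delta_J=\sum_a\|Y_an\|^2-m\,{\rm Re}(wH)\ \le\ m_W^2+m\,m_Z\sqrt{\eta(1-\eta)} .
\tag{9}
$$

This bound does not grow when $\mu$ or $M_1$ is taken large.

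## 3.4 The Floor

Dropping the second term of (7) leaves $\bar d\ge\sum_{a,J}|T^a_{J1}|^2G(\delta_J)$, where

$$
G(\delta)=\frac{\alpha_2^2}{4}\int_0^1\!dx\!\int_0^1\!dy\;y(1-x)^2\left(\frac1{2\mathcal D}+\frac\omega{\mathcal D^2}\right),\qquad G(0)=\frac{\alpha_2^2F(\xi)}{2m_W^2}.
$$

Because $\mathcal D$ is linear in $\delta$, the function $G$ is positive, decreasing and convex. Jensen's inequality and the tangent at $\delta=0$ give

$$
\bar d\ \ge\ C\,G(S/C)\ \ge\ C\,G(0)+S\,G'(0).
\tag{10}
$$

To bound the slope, put $t=x^2/(1-x)$. At $\delta=0$ we have $\mathcal D=(1-x)E$, with $E=tm^2+ym_W^2$. Also $x\,dx=(1-x)^2dt/(2-x)\le dt/2$. Therefore

$$
-G'(0)\le\frac{\alpha_2^2}{8}\int_0^1y\,dy\int_0^\infty dt\left(\frac1{2E^2}+\frac{2ym_W^2}{E^3}\right)=\frac{3\alpha_2^2}{16\,m^2m_W^2}.
\tag{11}
$$

Combining (5) with (8)–(11) proves the main result.

**Result 2.** *Under the assumptions of Section 1.3, for any $M_1$, $M_2$, $\mu$, phases, $\tan\beta$, Higgs masses and squark masses with $d_s=d_d$,*

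$$
\max(\sigma_p,\sigma_n)\ \ge\ \frac{12}{\pi}m_r^2\,(\Delta\Sigma)^2D^2,
\tag{12}
$$

$$
D=\frac{\alpha_2^2}{m_W^2}\left[\Big(|N_2|^2+\frac\eta4\Big)F(\xi)-\frac3{16}\Big(\frac{m_W^2}{m^2}+\frac{m_Z}{m}\sqrt{\eta(1-\eta)}\Big)\right],
\tag{13}
$$

*whenever $D>0$. In all cases $D$ may be replaced by $C\,G(S/C)$, which is strictly positive unless the LSP is a pure bino.*

In particular, the tree-level double blind spots of [9] are not blind at one loop for any neutralino with wino or higgsino content.

In the three AMSB models the composition can be eliminated altogether. By (2),

$$
|N_2|^2+\eta/4\ge1-c\,\eta,\qquad c=\frac34+\frac{s_W^2m_Z^2}{m^2}.
$$

Substituting $\eta=(1-\cos\theta)/2$ and minimizing over $\theta$ gives

$$
D\ \ge\ \frac{\alpha_2^2}{m_W^2}\left[\Big(1-\frac c2\Big)F-\frac{3m_W^2}{16m^2}-\frac12\sqrt{c^2F^2+\Big(\frac{3m_Z}{16m}\Big)^2}\,\right].
\tag{14}
$$

This floor depends on $m$ alone. It includes the mixed and higgsino-like regions at the edge of electroweak symmetry breaking.

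## 3.5 The Neutron Cross Section

We now determine which nucleon carries the floor. Integrating out the $Z$ gives $\mathcal L=-(g^2/m_W^2)J_\chi\cdot J_q$. The neutralino current is

$$
J^\mu_\chi=-\tfrac14\left(|N_d|^2-|N_u|^2\right)\bar\chi\gamma^\mu\gamma_5\chi ,
$$

and the axial part of $J_q^\mu$ is $-\frac12T_3\,\bar q\gamma^\mu\gamma_5q$. With (3), for $\tan\beta\ge1$,

$$
z=\frac{g^2}{16m_W^2}\,\frac{|w|^2\,|\cos2\beta|}{\mu^2-m^2}\ \ge\ 0 .
\tag{15}
$$

This sign agrees with Eqs. (19)–(21) of [8] and is opposite to Eq. (27) of [2]. Ref. [4] reports constructive interference between tree and loop terms. With (15), that holds for the neutron, while the interference is destructive for the proton. Result 2 does not depend on this sign.

For a wino-like LSP, the other contributions to $z$ are of two kinds. There are isospin-breaking corrections to squark exchange. There are also loop terms that vanish for an isolated pure wino [3]; the vertex corrections among them reach 15% at the wino benchmarks of [8]. We neglect both here, which Result 2 did not require. Equations (4) and (15) then give the following.

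**Result 3.** *For a wino-like LSP, with $z$ given by (15) and $D>0$,*

$$
\sigma_n\ \ge\ \frac{12}{\pi}m_r^2\left[\Delta\Sigma\,D+(g_A+\Delta s)\,z\right]^2 .
\tag{16}
$$

The bound is raised further where SI scattering is suppressed. For this step we decouple the heavy Higgs bosons and squarks.

The light Higgs coupling is proportional to ${\rm Re}(wH)$, which is given in (3). With $|w|\simeq m_W$ and $\phi=2\arg w$, the SI amplitude is

$$
f=f_0\left[1-\Lambda\,\frac{m+\mu\sin2\beta\cos\phi}{\mu^2-m^2}\right].
\tag{17}
$$

The heavy-wino cross section of [5] corresponds to $f_0=2.3\times10^{-10}\ {\rm GeV}^{-2}$. The tree-level coefficient in Eq. (33) of [6] is $f_0\Lambda\simeq2\times10^{-6}\ {\rm GeV}^{-1}$. Hence $\Lambda\simeq8.7$ TeV.

Suppose that $\sigma^{SI}$ is below 1% of its pure-wino value. The second term in (17) must then exceed 0.9. With $\Lambda'=10\ {\rm TeV}>\Lambda/0.9$, this requires

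$$
\mu\ \le\ \frac{\Lambda'\sin2\beta}{2}+\sqrt{\frac{\Lambda'^2\sin^22\beta}{4}+m^2+\Lambda'm}\;.
\tag{18}
$$

An upper bound on $\mu$ is a lower bound on $z$, and hence on $\sigma_n$ through (16). Tree-level correlations between the two channels were studied in [16]. Here the correlation is enforced by the need to cancel the loop.

## 3.6 Summary

Table 1 evaluates the bounds. We use $\alpha_2=0.0338$ and the lattice values $\Delta u=0.777$, $\Delta d=-0.438$, $\Delta s=-0.053$ [11], so that $\Delta\Sigma=0.286$.

| $m$ | 0.5 TeV | 1 TeV | 3 TeV |
|---|---|---|---|
| $F(\xi)$ | 0.0658 | 0.0364 | 0.0132 |
| Any AMSB point: $\max(\sigma_p,\sigma_n)\ge$ | $1.1\times10^{-46}$ | $9.7\times10^{-47}$ | $1.9\times10^{-47}$ |
| Wino-like, $\eta\le0.01$: $\sigma_n\ge$ | $1.1\times10^{-44}$ | $3.7\times10^{-45}$ | $5.2\times10^{-46}$ |
| Same, with $\tan\beta\ge10$ and SI suppressed as in (18): $\sigma_n\ge$ | $3.9\times10^{-44}$ | $1.4\times10^{-44}$ | $2.2\times10^{-45}$ |
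| Pure wino, for comparison: $\sigma_n=$ | $1.5\times10^{-44}$ | $4.4\times10^{-45}$ | $5.8\times10^{-46}$ |

**Table 1:** Lower bounds on SD cross sections, in cm², from (14), (13), and (16) with (18).

The table shows three things.

- **The wino floor is nearly optimal.** The pure-wino value is reached when the other superpartners decouple, so no general bound can exceed it. At 1 TeV our bound is 83% of that value for $\eta\le0.01$, and 93% as $\eta\to0$.
- **Suppressing SI scattering raises the floor.** For $\tan\beta\ge10$ the increase is about a factor of four.
- **The main uncertainty is hadronic.** The first two floors scale as $(\Delta\Sigma)^2$, and [11] determines $\Delta\Sigma$ to about 30%. Their existence needs only $\Delta\Sigma>0$.

# 4 Conclusion

Electroweak loops removed the SI lower bound found in [1]. We have shown that the same loops create an SD lower bound that no choice of parameters can cancel. It follows from the positive representation (7) and the sum rules (8) and (9). It covers every point of mAMSB, HCAMSB and inoAMSB with a neutralino LSP. For wino-like states it applies to the neutron, which carries most of the spin of the odd xenon isotopes. We have also replaced the benchmark test of [1] by a ratio of two masses that separates the models throughout their parameter spaces at one loop.

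The floor does not restore the hope that ton-scale detectors would cover these models. At 1 TeV it lies roughly three orders of magnitude below current limits [17], and in xenon it is inside the neutrino fog [18]. For wino-like states this cannot be remedied by a better general SD bound, since ours is nearly saturated.

Our bounds apply to cross sections, so event rates must still be scaled by the neutralino share of the dark matter. We have not updated the LHC reach estimates of [1].
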